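\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\held}{\mathrm{held}}
\newcommand{\lost}{\mathrm{lost}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\claimend}{$\Box$\medskip}

\begin{document}

\title{A linear coarse Menger theorem for minor-closed families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
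The coarse analog of Menger's theorem fails for general graphs, but Liu recently proved a weak form of it for graphs with an excluded minor: if such a graph has no $k$ paths between two given sets that are pairwise at distance at least $r$, then a bounded number of balls of radius $O(r)$ intersect all paths between these sets.
Even for planar graphs, the best bound stated so far for the number of balls is superexponential in $k$.

We prove that $O(k)$ balls of radius $(\frac12+\eps)r$ suffice, where the implied constant depends only on the excluded minor and on $\eps>0$.
Neither the linear dependence on $k$ nor the factor $\frac12$ can be improved.
If the constant may depend polynomially on $r$, then we obtain the exact optimal radius $\lfloor (r-1)/2\rfloor$.
The theorem extends to locally finite weighted graphs, to $A$-paths, and to paths with distant ends.
The proof rounds a linear program and does not use the graph minor structure theorem.
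\end{abstract}

\section{Introduction}

Menger's theorem ties a packing problem to a covering problem: a graph either has $k$ disjoint paths between two sets of vertices, or has fewer than $k$ vertices meeting all such paths.
Coarse graph theory regards a graph as a metric space, and asks which classical theorems survive when ``disjoint'' is replaced by ``far apart'' and vertices are replaced by balls.
For graphs with an excluded minor, we determine the order of magnitude of the number of balls in the coarse form of Menger's theorem, together with the asymptotically best radius.

Let $G$ be a graph and let $X,Y\subseteq V(G)$.
An \emph{$X$-$Y$ path} is a path from a vertex $x\in X$ to a vertex $y\in Y$; possibly $x=y$.
It is an \emph{$(\ell,X,Y)$-path} if $\dist_G(x,y)\ge\ell$.
A set of vertices is \emph{$(m,\rho)$-centered} if it is covered by at most $m$ balls of radius $\rho$.

Albrechtsen, Huynh, Jacobs, Knappe and Wollan \cite{ahjkw} and Georgakopoulos and Papasoglu \cite{gp} conjectured that if there are no $k$ $X$-$Y$ paths pairwise at distance at least $r$, then some $(k-1,O(r))$-centered set intersects all $X$-$Y$ paths.
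Both groups settled the case $k=2$.
Nguyen, Scott and Seymour refuted the conjecture \cite{nss1}, with graphs of tree-width at most $6$ (see \cite{nss5}).
They went on to show that it stays false when the number of balls and their radius may be arbitrary functions of $k$ and $r$, and asked whether this weak version is true in proper minor-closed families \cite{nss4}.
Liu showed that it is.

\begin{theorem}[{\cite[Theorem 1.4]{liu}}]\label{thm:liu}
For each finite graph $H$ there are a function $f$ and an integer $c_H$ with the following property.
Let $G$ be locally finite and $H$-minor free, let $X,Y\subseteq V(G)$, and let $k,r\ge1$ and $\ell\ge0$ be integers.
If $G$ has no $k$ $(\ell,X,Y)$-paths pairwise at distance at least $r$, then some $(f(k,r,\ell),c_Hr+\ell)$-centered set intersects all $(\ell,X,Y)$-paths.
\end{theorem}

The function $f$ comes from the graph minor structure theorem and Ramsey's theorem, and is not estimated in \cite{liu}.
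The value given there for $c_H$ is $14$ when $G$ is finite and $H$ is an apex graph, and it grows with the genus of $H$ in general.
For $\ell=0$, Liu also makes $f$ independent of $r$, at the price of an unspecified constant in the radius \cite[Theorem 1.12]{liu}.
Independently, Bla\v{z}ej, Pilipczuk and Protopapas \cite{bpp} proved the case $\ell=0$ for finite graphs on a fixed surface, with radius $r-1$.
They use $r^{O(1)}2^{O(k\log k)}$ balls in the plane and doubly exponentially many on other surfaces, and they point out that their method cannot give a bound subexponential in $k$.
When $H$ is planar, a tree-decomposition argument gives $O(k)$ balls of radius about $\frac12\max\{r,\ell\}$ \cite[Proposition 1.8]{liu}.

\subsection{Main result (the basic form)}

We show that, up to an arbitrarily small error in the radius, the bounds known for planar $H$ hold for every $H$.
It is enough to exclude complete graphs.

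\begin{theorem}\label{thm:basic}
For every integer $t\ge4$ there is a constant $C_t$ with the following property.
Let $G$ be a locally finite $K_t$-minor free graph, let $X,Y\subseteq V(G)$, and let $k\in\N$, $r>0$, $\ell\ge0$ and $0<\eps\le1$.
Then either $G$ contains $k$ $(\ell,X,Y)$-paths pairwise at distance at least $r$, or some
\[
\left(C_t\,\eps^{-6t}(k-1),\ \left(\tfrac12+\eps\right)\max\{r,\ell\}\right)\text{-centered}
\]
set intersects all $(\ell,X,Y)$-paths.
\end{theorem}

So the number of balls in Theorem \ref{thm:liu} can be made linear in $k$ and independent of both $r$ and $\ell$, while the radius becomes smaller and independent of $H$.
As far as we know, no bound polynomial in $k$ was known before, even for planar graphs.
Since distances in a graph are integers, the error term can be removed.

\begin{corollary}\label{cor:exact}
If $r$ and $\ell$ are integers in Theorem \ref{thm:basic} and $R=\max\{r,\ell\}$, then the set in the second outcome can be chosen to be $\left(C_t(4R)^{6t}(k-1),\lfloor (R-1)/2\rfloor\right)$-centered.
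\end{corollary}

At least $k-1$ balls are needed, as one sees by letting $X=Y$ consist of $k-1$ isolated vertices.
The next proposition shows that the radius in Corollary \ref{cor:exact} is best possible for $\ell=0$.
It also shows that in Theorem \ref{thm:basic} neither $r$ nor $\ell$ can have a coefficient smaller than $\frac12$, even if the number of balls may be an arbitrary function of $t$ and $k$.

\begin{proposition}\label{prop:lower}
Let $n\ge2$ be an integer.
\begin{enumerate}
\item For every integer $r\ge3$, there are a tree and a set $X$ such that no two $X$-$X$ paths are at distance at least $r$, but $n$ balls of radius less than $\lfloor(r-1)/2\rfloor$ are needed to intersect all $X$-$X$ paths.
\item For every $q\in\N$, there are a planar graph and a set $X$ such that, with $\ell=2q+n$, no three $(\ell,X,X)$-paths are pairwise at distance at least $n+1$, but at least $n/2$ balls of radius less than $q$ are needed to intersect all $(\ell,X,X)$-paths.
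\end{enumerate}
\end{proposition}

We do not know whether the exact radius can be combined with a number of balls that is independent of $r$; see Section \ref{sec:remarks}.

\subsection{Weighted graphs, $A$-paths and quasi-isometry}

Our proof works in a more general setting.
A \emph{weighted graph} has a positive length on each edge, and is \emph{locally finite} if each ball contains finitely many vertices.
For a set $\D$ of ordered pairs of vertices, a \emph{$\D$-path} is a path $P$ with a first vertex $x_P$ and a last vertex $y_P$ such that $(x_P,y_P)\in\D$.

\begin{theorem}\label{thm:general}
For every integer $t\ge4$ there is a constant $C_t$ with the following property.
Let $G$ be a locally finite $K_t$-minor free weighted graph, let $X,Y\subseteq V(G)$, and let $k\in\N$, $r>0$ and $0<\eps\le1$.
Let $\D\subseteq X\times Y$ contain every pair $(x,y)\in X\times Y$ with $\dist_G(x,y)\ge r$.
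Then either $G$ contains $k$ $\D$-paths pairwise at distance at least $r$, or some $(C_t\eps^{-6t}(k-1),(\frac12+\eps)r)$-centered set intersects all $\D$-paths.
\end{theorem}

Theorem \ref{thm:basic} follows by replacing $r$ with $\max\{r,\ell\}$ and letting $\D$ consist of the pairs in $X\times Y$ at distance at least $\ell$.

If $X=Y=A$ and $\D$ consists of the pairs of distinct vertices of $A$, then the $\D$-paths are the \emph{$A$-paths}.
Geelen conjectured a coarse version of Gallai's theorem on $A$-paths in which the number of balls depends only on $k$ and their radius only on $r$ (see \cite{dghlm,liu}).
Distel et al.\ \cite{dghlm} obtained $4k-4$ balls of radius $256^kr$ in all finite graphs, and Liu \cite{liu} confirmed the conjecture in proper minor-closed families.
In these families, Theorem \ref{thm:general} gives $O(k)$ balls of radius $(\frac12+\eps)r$.

The linear bound also passes to other spaces.
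By \cite[Lemma 9.1]{liu}, a coarse Menger theorem can be pulled back along a quasi-isometry: the number of balls is unchanged, and the distance threshold and the radius change by affine functions that depend only on the parameters of the quasi-isometry.
So Theorem \ref{thm:basic} has the following consequence.

\begin{corollary}\label{cor:quasi}
Let $M$ be a graph or a length space that is quasi-isometric to a locally finite $K_t$-minor free graph.
There is a constant $C$, depending only on $t$ and the parameters of the quasi-isometry, such that for all $X,Y\subseteq M$, $k\in\N$ and $r>0$, either $M$ has $k$ paths from $X$ to $Y$ pairwise at distance at least $r$, or $C(k-1)$ balls of radius $C(r+1)$ intersect all such paths.
\end{corollary}

This applies to string graphs \cite{cctz,davies} and to complete Riemannian surfaces of bounded Euler genus \cite{davies}.

\section{Proof sketch and organization of this paper}

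\subsection{From distances to portals}

We first contract clusters of diameter $\eps r/2$, chosen by a theorem of Chang et al.\ \cite{cclmst}, so that vertices at distance less than $r$ become vertices at bounded distance.
A weak coloring order of the contracted graph then gives each cluster a bounded set of \emph{portals}, all within distance $r/2$ of it, such that every short connection between two clusters passes through a portal of one of them.
The task becomes to find either $k$ paths that do not clash at portals, or $O(k)$ vertices that include a portal of every path.
Weak coloring orders were used to round domination problems by Dvo\v{r}\'ak \cite{dvorak}, and were combined with low-diameter partitions of minor-free metrics by Bourneuf and Pilipczuk \cite{bp}.

The key sparsity statement is Lemma \ref{lem:load}.
It implies that for any $n$ disjoint connected sets, at most $n$ vertices are portals of more than a constant number of them.
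Its proof uses the sampling method of Clarkson and Shor \cite{cs}, which Bousquet et al.\ \cite{bousquet} applied to packing and covering balls in minor-free graphs.

\subsection{Rounding a linear program}

We show that the packing number and the covering number are both within a constant factor of the value of the natural linear program.
(Linear programming was used for Menger-type statements in graphs with an excluded induced minor by Chudnovsky et al.\ \cite{ccel}.)
The covering side is short.
After the vertices of large fractional weight have been selected, Lemma \ref{lem:load} shows that only few disjoint paths remain, and for $X$-$Y$ paths Menger's theorem finishes the argument.

The packing side is the heart of the paper.
A path may visit the same portal many times while being charged only once, so exchanging segments between crossing paths can overload a portal.
We therefore grow $n$ disjoint connected \emph{territories} out of $X$, and never take a vertex back.
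Each territory holds a stock of final segments of paths of the fractional packing, which are its possible routes to $Y$.
When a portal has been used by many territories, we discard all routes through it.
As territories only grow, Lemma \ref{lem:load} shows that this happens at most $n$ times.

The danger is that a territory loses its whole stock to other territories.
We record these losses as debts, and choose the order of growth so that debts between territories arise only between neighbors and remain small.
The territories form a minor of the graph, so most of them have few neighbors and survive.
Growing sets from their frontier while cancelling cycles is a device that also appears in the work of Chen et al.\ \cite{chen} on confluent flows.

Section \ref{sec:prep} collects the tools.
The packing side is treated in Section \ref{sec:grow} and the covering side in Section \ref{sec:hit}.
Section \ref{sec:final} deduces the results stated above.

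\section{Preparation}\label{sec:prep}

\subsection{Notation}

We write $\N$ for the set of positive integers, and fix an integer $t\ge4$.
Graphs are simple.
A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph, and we often identify a path with its vertex set.
For a real function $\alpha$ on the vertices, $\alpha(S)$ denotes $\sum_{v\in S}\alpha(v)$.
By Mader's theorem \cite{mader}, there is $\delta=\delta(t)\in\N$ such that every $K_t$-minor free graph with $n$ vertices has at most $\delta n$ edges.

\subsection{Partitions}

Given a partition of the vertex set into connected sets, called \emph{clusters}, the \emph{cluster graph} is obtained by contracting each cluster to a vertex.
We quote two partition theorems.
The first is the shortcut partition theorem, applied to each component.

\begin{theorem}[{\cite[Theorem 1.2]{cclmst}}]\label{thm:shortcut}
There is $\sigma=\sigma(t)\in\N$ such that, for every $\Delta>0$, every finite $K_t$-minor free weighted graph $G$ has a partition into clusters of diameter at most $\Delta$ with the following property.
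For any vertices $a,b$ in the same component, the cluster graph has a path with at most $\sigma\lceil \dist_G(a,b)/\Delta\rceil$ edges from the cluster of $a$ to the cluster of $b$, all of whose clusters meet a shortest $a$-$b$ path of $G$.
\end{theorem}

The second is the padded decomposition theorem, which goes back to Klein, Plotkin and Rao \cite{kpr}.
The form below follows from the main theorem of \cite{aggnt}.

\begin{theorem}[\cite{aggnt,kpr}]\label{thm:padded}
There is $\beta=\beta(t)\ge1$ such that, for every $\Delta>0$, every finite $K_t$-minor free weighted graph $G$ has a random partition of its vertex set with the following properties.
Vertices in the same part are at distance at most $\Delta$ in $G$, and a ball of radius $\rho$ with any given center meets more than one part with probability at most $\beta\rho/\Delta$.
\end{theorem}

We use it only through the next lemma, a vertex version of a standard argument for multicuts (compare \cite{tv}).

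\begin{lemma}\label{lem:multicut}
Let $G$ be a finite $K_t$-minor free graph and let $\alpha:V(G)\to\mathbb R_{\ge0}$.
There is a set $Z$ of at most $24\beta\alpha(V(G))$ vertices such that any two (possibly equal) vertices in the same component of $G-Z$ are joined by a path $P$ of $G$ with $\alpha(P)<\frac12$.
\end{lemma}

\begin{proof}
If $\alpha$ is identically zero, take $Z=\emptyset$.
Otherwise, increase $\alpha$ to a positive function $\alpha'$ with at most twice the total weight.
Give each edge $uv$ length $(\alpha'(u)+\alpha'(v))/2$, and apply Theorem \ref{thm:padded} with $\Delta=\frac14$.
Put $v$ in $Z$ if $\alpha'(v)\ge\frac18$ or if the ball of radius $\alpha'(v)$ around $v$ meets more than one part.
The expected size of $Z$ is at most $(8+4\beta)\alpha'(V(G))\le24\beta\alpha(V(G))$, so some outcome satisfies this bound.

If an edge joins different parts, then an end with the larger value of $\alpha'$ is in $Z$.
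So two vertices $x,y$ in the same component of $G-Z$ are joined by a path $P$ of length at most $\frac14$.
Now $\alpha'(P)$ is this length plus $(\alpha'(x)+\alpha'(y))/2$, which is less than $\frac14+\frac18$.
\end{proof}

\subsection{Intersections of thickened sets}

\begin{lemma}\label{lem:intersect}
Let $d,s\in\N$, and let $T_1,\dots,T_n$ be disjoint connected sets in a finite $K_t$-minor free graph $G$.
For each $i$, let $Q_i\supseteq T_i$ be a set such that every vertex of $Q_i$ is joined to $T_i$ by a path in $G[Q_i]$ with at most $d$ edges.
If no vertex lies in more than $s$ of $Q_1,\dots,Q_n$, then at most $16\delta dsn$ pairs $i<j$ satisfy $Q_i\cap Q_j\ne\emptyset$.
\end{lemma}

\begin{proof}
For each such pair $i<j$, define a set $S_{ij}$ of at most $2d+1\le3d$ vertices as follows.
\begin{itemize}
\item[(i)] If $Q_j$ meets $T_i$, let $S_{ij}$ be a shortest path in $G[Q_j]$ from $T_j$ to $T_i$.
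\item[(ii)] Otherwise, take a shortest path in $G[Q_i]$ from $T_i$ to $Q_j$, and call its last vertex $v$.
Let $S_{ij}$ be the union of this path and a shortest path in $G[Q_j]$ from $v$ to $T_j$.
\end{itemize}
Form a random set $I$ by including each index independently with probability $p=1/(4ds)$.
Say that the pair \emph{survives} if $i,j\in I$ and $Q_l\cap S_{ij}=\emptyset$ for all other $l\in I$.
This has probability at least $p^2(1-3dsp)=p^2/4$.

For $i\in I$, consider the subgraph induced by $T_i$ together with those vertices of $Q_i$ that lie in no $T_l$ with $l\in I$ and in no $Q_l$ with $l\in I$ and $l>i$.
Let $C_i$ be the vertex set of its component containing $T_i$.
The sets $C_i$ are connected and pairwise disjoint.

Suppose that the pair $i<j$ survives.
In case (i), the last vertex of $S_{ij}$ is in $C_i$ and the others are in $C_j$.
In case (ii), the first path has at least one edge and its vertices other than $v$ are in $C_i$, while the second path avoids $T_i$ and so lies in $C_j$.
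In both cases an edge joins $C_i$ to $C_j$.
Hence the surviving pairs form a minor of $G$ with vertex set $I$, and there are at most $\delta|I|$ of them.
Taking expectations, the number $m$ of intersecting pairs satisfies $mp^2/4\le\delta pn$.
\end{proof}

\subsection{Portals}\label{sec:portals}

From here to the end of Section \ref{sec:hit}, $G$ is a finite unweighted $K_t$-minor free graph and $h\in\N$.
Given a linear order of $V(G)$, let $W(a)$ be the set of vertices $u$ for which there is a path from $a$ to $u$ with at most $h$ edges on which $u$ is the least vertex.
These are the vertices \emph{weakly $h$-reachable} from $a$.

\begin{theorem}[\cite{hoqrs}]\label{thm:wcol}
There is a linear order of $V(G)$ such that $|W(a)|\le w$ for every vertex $a$, where $w=\binom{h+t-2}{t-2}(t-3)(2h+1)$.
\end{theorem}

Fix such an order, and set
\[
c=64\delta hw.
\]
Let $W^{-1}(u)=\{a:u\in W(a)\}$.
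Every vertex lies in at most $w$ of these sets.
Each $a\in W^{-1}(u)$ is joined to $u$ by a path with at most $h$ edges inside $W^{-1}(u)$, namely by any path showing that $u\in W(a)$.

A \emph{portal map} $\Gamma$ assigns to each vertex $a$ a set $\Gamma(a)$ with $a\in\Gamma(a)\subseteq W(a)$.
For a set $A$ of vertices, $\Gamma(A)$ and $W(A)$ denote the unions over all $a\in A$.
Two vertices or sets $A$ and $B$ \emph{clash} (under $\Gamma$) if $\Gamma(A)\cap W(B)\ne\emptyset$ or $W(A)\cap\Gamma(B)\ne\emptyset$.

\begin{lemma}\label{lem:load}
Let $T_1,\dots,T_n$ be disjoint connected sets, and let $\lambda(u)$ be the number of indices $i$ with $u\in W(T_i)$.
Then
\[
\sum_{u\in V(G)}\max\{\lambda(u)-c,0\}\le cn.
\]
\end{lemma}

\begin{proof}
Let $U=\{u:\lambda(u)>c\}$.
Attach a new leaf $u'$ to each $u\in U$; the graph remains $K_t$-minor free.
Apply Lemma \ref{lem:intersect} to the disjoint connected sets $T_i$ and $\{u'\}$, where $T_i$ is not enlarged and $\{u'\}$ is enlarged to $W^{-1}(u)\cup\{u'\}$.
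We may take $d=2h$ and $s=2w$.
Since $T_i$ meets $W^{-1}(u)$ exactly when $u\in W(T_i)$, we get $\sum_{u\in U}\lambda(u)\le c(n+|U|)$.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $\Gamma$ be a portal map, and let $P_1,\dots,P_n$ be disjoint paths such that each vertex is in $\Gamma(P_i)$ for at most $2c$ indices $i$.
Then there are at least $n/(3c^2)$ of these paths no two of which clash.
\end{lemma}

\begin{proof}
Let $Q_i=\bigcup_{u\in\Gamma(P_i)}W^{-1}(u)$.
Then $Q_i\supseteq P_i$.
Each set $W^{-1}(u)$ in this union meets $P_i$, so every vertex of $Q_i$ is joined to $P_i$ by a path in $G[Q_i]$ with at most $2h$ edges.
A vertex $v$ is in $Q_i$ only if $W(v)$ meets $\Gamma(P_i)$, and this happens for at most $2cw$ indices.
If $P_i$ and $P_j$ clash, then $Q_i\cap Q_j\ne\emptyset$.
By Lemma \ref{lem:intersect}, at most $16\delta\cdot2h\cdot2cw\cdot n=c^2n$ pairs clash.
Tur\'an's theorem gives $n/(2c^2+1)$ paths with no clashing pair.
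\end{proof}

\section{Growing disjoint paths}\label{sec:grow}

In this section and the next, we fix a portal map $\Gamma$, sets $X,Y\subseteq V(G)$, and a set $\D\subseteq X\times Y$ such that
\begin{equation}\label{eq:demand}
\text{if $(x,y)\in (X\times Y)\setminus\D$, then $x$ and $y$ clash under $\Gamma$.}
\end{equation}
The following lemma rounds a fractional packing.
It involves a second portal map $\Gamma'$ because we shall use it twice, once with $\Gamma'=\Gamma$ and once with $\Gamma'(a)=\{a\}$.

\begin{lemma}\label{lem:grow}
Let $\Gamma'$ be a portal map, let $L\subseteq V(G)$, and let $n\in\N$.
Suppose that the $\D$-paths in $G[L]$ have nonnegative rational weights with sum at least $6cn$ such that, for every vertex $u$,
\begin{enumerate}
\item[\rm(a)] the paths $P$ with $u\in\Gamma'(P)$ have total weight at most $1$, and
\item[\rm(b)] the paths $P$ with $u\in\Gamma(\{x_P,y_P\})$ have total weight at most $1$.
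\end{enumerate}
Then $G[L]$ contains at least $n/2$ disjoint $\D$-paths such that each vertex is in $\Gamma'(P)$ for at most $2c$ of these paths $P$.
\end{lemma}

\begin{proof}
Let $M$ be a common denominator of the weights.
Taking $j$ copies of each path of weight $j/M$ gives a multiset $\Q$ of at least $6cMn$ paths.
By (a), each vertex is in $\Gamma'(Q)$ for at most $M$ members $Q$ of $\Q$; in particular it lies on at most $M$ members.

Call an ordered pair $(Q,Q')$ of members \emph{bad} if $(x_Q,y_{Q'})\notin\D$.
By (b), for each $Q'$ there are at most $wM$ members $Q$ with $\Gamma(x_Q)\cap W(y_{Q'})\ne\emptyset$.
Likewise, for each $Q$ there are at most $wM$ members $Q'$ with $W(x_Q)\cap\Gamma(y_{Q'})\ne\emptyset$.
By \eqref{eq:demand}, there are at most $2wM|\Q|$ bad pairs.
Delete the members that are the first entry of more than $4wM$ bad pairs.
At least half remain, so now $|\Q|\ge3cMn$ and
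\begin{equation}\label{eq:pruned}
\text{for each $Q\in\Q$, at most $4wM$ members $Q'$ have $(x_Q,y_{Q'})\notin\D$.}
\end{equation}

\medskip\noindent{\bf The state.}
We run a process that maintains the following objects.
\begin{itemize}
\item \emph{Territories.} These are disjoint connected subsets of $L$, each containing a \emph{root}.
A territory never loses a vertex.
It is \emph{active} when created, and later becomes \emph{successful} or \emph{failed}.
\item \emph{Threads.} Each member of $\Q$ starts as a thread.
A thread may be shortened by deleting an initial segment, and it may be discarded, after which it is no longer called a thread.
The current first vertex of a thread is its \emph{head}.
Each thread is held either by an active territory or by the \emph{reserve}, which we denote by $0$.
\item \emph{Debts.} For a territory $A$, and for $B$ either another territory or $0$, there is an integer $d(A,B)\ge0$, initially zero.
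We think of it as the number of threads that $B$ owes to $A$.
\item A set of \emph{closed} vertices.
\end{itemize}
At the start, there are no territories and no closed vertices, and the reserve holds all threads.
The following will hold between operations.
\begin{itemize}
\item[(I1)] No thread meets a territory, and no thread in the reserve has been shortened.
\item[(I2)] Each active territory holds a thread, and is adjacent to the head of every thread it holds.
\item[(I3)] If $x$ is a root and $y$ is the last vertex of a thread, then $(x,y)\in\D$.
\item[(I4)] If $P$ is a thread, then $\Gamma'(P)$ contains no closed vertex.
\end{itemize}

The state defines a digraph $J$, possibly with loops and parallel arcs, whose nodes are $0$ and the active territories.
It has a \emph{debt arc} from $A$ to $B$ if $d(A,B)>0$.
It has a \emph{jump arc} from a node $A$ to an active territory $B$ if some thread held by $A$ contains a vertex $v$ adjacent to $B$, where $v$ is required not to be the head unless $A=0$.
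Note that all arcs entering $0$ are debt arcs and all arcs leaving $0$ are jump arcs.

\medskip\noindent{\bf The operations.}
There are three main operations.

\emph{Rotation} along a directed cycle of $J$, possibly a loop.
For each debt arc of the cycle, decrease the corresponding debt by one.
For each jump arc of the cycle, say from $A$ to $B$, choose a thread and a vertex $v$ as in the definition of the arc, delete the part of the thread before $v$, and pass the thread to $B$.
Different arcs of the cycle have different tails, so they use different threads.

\emph{Extension} of an active territory $A$ that no arc of $J$ enters.
Let $v$ be the head of a thread held by $A$.
As $v$ is adjacent to $A$ and no jump arc enters $A$, every thread containing $v$ is held by a territory and has $v$ as its head.
Add $v$ to $A$, delete $v$ from these threads, and pass them all to $A$.
For each territory $B\ne A$, increase $d(B,A)$ by the number of threads taken from $B$.

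\emph{Birth.}
Choose a thread $Q$ in the reserve, and discard every thread whose last vertex $y$ satisfies $(x_Q,y)\notin\D$.
This does not discard $Q$.
Let $A$ be the shortest initial segment of $Q$ that meets at least $cM$ threads, or let $A=Q$ if there is no such segment.
Make $A$ a territory with root $x_Q$.
The number $p$ of threads meeting $A$ is less than $(c+1)M$.
Pass these threads to $A$, and delete from each of them the initial segment ending at its last vertex in $A$.
For each older territory $B$, increase $d(B,0)$ by the number of threads taken from $B$.
Set $d(A,0)=2cM-p$.

Each operation ends with the following clean-up, in this order.
\begin{enumerate}
\item If some thread has lost all its vertices, declare the territory just extended or created to be successful, and discard the threads it holds.
\item Close every vertex $u$ that lies in $\Gamma'(A)$ for $2c$ territories $A$, active or not, and discard every thread $P$ with $u\in\Gamma'(P)$.
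\item Declare every active territory that holds no thread to be failed.
\end{enumerate}
It is immediate from these descriptions that (I1)--(I4) are preserved.
A successful territory contains its root $x$ and the last vertex $y$ of a thread, and $(x,y)\in\D$ by (I3).
Being connected, it contains a $\D$-path.
Note also that a birth with $A=Q$ is successful at once.
So $p\ge cM$ in every birth that is not successful at once.

\medskip\noindent{\bf The schedule.}
At each step we apply the first of the following rules that is applicable.
\begin{itemize}
\item[(R1)] If $J$ has a directed cycle, rotate along one.
\item[(R2)] If there is an active territory that no arc enters, extend one.
\item[(R3)] If there are fewer than $n$ territories, perform a birth.
\item[(R4)] If the reserve is nonempty, discard all its threads.
\end{itemize}
We stop when no rule applies.
When (R3) is applied, $J$ is acyclic and no active territory is a source, so $0$ is a source.
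Thus
\begin{equation}\label{eq:paid}
\text{just before a birth, $d(B,0)=0$ for every active territory $B$.}
\end{equation}

\claim{1} Each vertex is in $\Gamma'(A)$ for at most $2c$ territories $A$.
The number of closed vertices never exceeds the number of territories.

\pfclaim{1}
An operation changes at most one territory, and adds only vertices of a thread to it.
So the number of territories $A$ with $u\in\Gamma'(A)$ grows by at most one at a time, and by (I4) it stops growing when $u$ is closed.
Now apply Lemma \ref{lem:load} to the current territories.
Each closed vertex $u$ has $\lambda(u)\ge2c$, and so contributes at least $c$ to the sum.
\claimend

Call a thread \emph{lost} if it is discarded at the start of a birth or in the second step of a clean-up.
By \eqref{eq:pruned}, a birth loses at most $4wM$ threads at its start, and closing a vertex loses at most $M$.
So Claim 1 gives that
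\begin{equation}\label{eq:lost}
\text{while there are $j$ territories, at most $(4w+1)Mj$ threads have been lost.}
\end{equation}

\claim{2} The reserve is nonempty whenever (R3) calls for a birth.
The process stops, and at the end there are $n$ territories, none of which is active.

\pfclaim{2}
Suppose that a birth passes $p$ threads to the new territory, $p_0$ of them from the reserve.
By \eqref{eq:paid}, the reserve then owes at most $(p-p_0)+(2cM-p)=2cM-p_0$ threads to active territories.
Until the next birth this total does not increase.
In that period the reserve passes on a thread only in a rotation through $0$, and each such rotation decreases the total by one.
Hence the reserve passes on at most $2cM$ threads per birth.
By \eqref{eq:lost}, when there are $j<n$ territories, at most $(2c+4w+1)Mj<3cMn$ threads have left the reserve.
So it is nonempty.

Each extension or birth adds a vertex to the union of the territories, and (R4) is used at most once.
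Each rotation decreases the sum of three nonnegative integers: the total number of vertices on threads, counted with multiplicity; the number of threads in the reserve; and the total of all debts.
So the process stops.
At the end there are $n$ territories, $J$ is acyclic, and no arc leaves $0$.
If any territory were active, then a source of $J-0$ could be extended.
\claimend

For a territory $A$, let $\held(A)$ be the number of threads it holds, and let $\lost(A)$ be the number of threads that were lost while $A$ held them.

\claim{3} Let $A$ be a territory that is active or is just being declared failed.
Then
\begin{equation}\label{eq:balance}
\held(A)+\lost(A)+d(A,0)+\sum_B d(A,B)-\sum_B d(B,A)=2cM,
\end{equation}
where the sums range over all other territories, active or not.
Moreover, $d(A,0)\le(c+1)M$, and for each other territory $B$ we have $d(A,B)\le M$, with $d(A,B)=0$ unless $A$ and $B$ are adjacent.

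\pfclaim{3}
Equation \eqref{eq:balance} holds when $A$ is created.
In a rotation through $A$, the arc entering $A$ raises the left side by one and the arc leaving $A$ lowers it by one, whichever types these arcs have.
Every other change of $\held(A)$ is matched by a change of $\lost(A)$ or of a debt that keeps the left side constant.

The debt $d(A,0)$ increases only in births.
It is at most $cM$ after the birth of $A$, and by \eqref{eq:paid} it is less than $(c+1)M$ after any later birth.
The debt $d(A,B)$ increases only when $B$ is extended by a vertex $v$ that is the head of a thread held by $A$.
Just before this, $d(A,B)=0$, because no debt arc enters $B$.
At most $M$ threads contain $v$, so afterwards $d(A,B)\le M$.
Finally, $v$ is adjacent to $A$ by (I2), and $v$ now belongs to $B$.
\claimend

Let $\deg(A)$ be the number of territories adjacent to $A$ at the end.
If $A$ fails, then $\held(A)=0$ at that moment, and Claim 3 gives
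\[
2cM\le\lost(A)+(c+1)M+M\deg(A).
\]
That is, $\lost(A)/M+\deg(A)\ge c-1$.
The adjacency graph of the territories is a minor of $G$, so $\sum_A\deg(A)\le2\delta n$.
Together with \eqref{eq:lost}, this shows that the number of failed territories is at most
\[
\frac{(4w+1+2\delta)n}{c-1}\le\frac{7\delta wn}{64\delta w-1}\le\frac n2.
\]
By Claim 2, the other territories are successful.
Take a $\D$-path in each of them.
These paths are disjoint, and Claim 1 gives the required bound.
\end{proof}

\section{Hitting portals}\label{sec:hit}

We first treat the case in which there are few disjoint $\D$-paths.
When $\D=X\times Y$, the next lemma follows from Menger's theorem.

\begin{lemma}\label{lem:disjoint}
Let $L\subseteq V(G)$, and let $m$ be the maximum number of disjoint $\D$-paths in $G[L]$.
Then some set of at most $504\beta wcm$ vertices meets $\Gamma(P)$ for every $\D$-path $P$ in $G[L]$.
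\end{lemma}

\begin{proof}
We may assume that $m\ge1$.
Let $\Gamma'(a)=\{a\}$ for all $a$, and let $\omega$ be the largest total weight on the $\D$-paths in $G[L]$ that is allowed by conditions (a) and (b) of Lemma \ref{lem:grow}.
This linear program has a rational optimal solution.
Lemma \ref{lem:grow} with $n=2m+1$ shows that $\omega<6c(2m+1)\le18cm$.

By duality, there are nonnegative functions $\alpha,\gamma$ on $V(G)$ with $\alpha(V(G))+\gamma(V(G))=\omega$ such that
\[
\alpha(P)+\gamma(\Gamma(\{x_P,y_P\}))\ge1
\]
for every $\D$-path $P$ in $G[L]$.
Let $Z_1=\{u:\gamma(u)\ge 1/(4w)\}$, and let $Z_2$ be given by Lemma \ref{lem:multicut} for $G[L]$ and $\alpha$.
Then $|Z_1\cup Z_2|\le(4w+24\beta)\omega\le504\beta wcm$.

Let $P$ be a $\D$-path in $G[L]$ with $\Gamma(P)\cap Z_1=\emptyset$.
Since $\Gamma(\{x_P,y_P\})$ has at most $2w$ elements, its $\gamma$-weight is at most $\frac12$.
Every path from $x_P$ to $y_P$ in $G[L]$ is a $\D$-path, and so has $\alpha$-weight at least $\frac12$.
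Hence $x_P$ and $y_P$ do not lie in a common component of $G[L]-Z_2$.
So $Z_2$ meets $P$, which is contained in $\Gamma(P)$.
\end{proof}

We can now prove the portal version of the main theorem.

\begin{theorem}\label{thm:portal}
Let $L\subseteq V(G)$, and let $\nu$ be the maximum number of $\D$-paths in $G[L]$ no two of which clash.
Then some set of at most $C\nu$ vertices meets $\Gamma(P)$ for every $\D$-path $P$ in $G[L]$, where
\[
C=144c^4(1+504\beta wc)=O_t(h^{6t}).
\]
\end{theorem}

\begin{proof}
We may assume that $\nu\ge1$.
Let $\omega$ be the largest total weight that can be put on the $\D$-paths in $G[L]$ so that, for every vertex $u$, the paths $P$ with $u\in\Gamma(P)$ have total weight at most $1$.
A rational optimal solution satisfies (a) and (b) of Lemma \ref{lem:grow} with $\Gamma'=\Gamma$.
If $\omega\ge36c^3(\nu+1)$, then that lemma gives $3c^2(\nu+1)$ paths to which Lemma \ref{lem:extract} applies, and we obtain $\nu+1$ paths with no clashing pair.
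Therefore $\omega\le72c^3\nu$.

By duality, there is a nonnegative function $\xi$ on $V(G)$ with $\xi(V(G))=\omega$ such that $\xi(\Gamma(P))\ge1$ for every $\D$-path $P$ in $G[L]$.
Let
\[
Z_0=\{u:\xi(u)>1/(2c)\}\quad\text{and}\quad L_0=\{a\in L:\Gamma(a)\cap Z_0=\emptyset\}.
\]
Then $|Z_0|\le2c\omega$.
Let $P_1,\dots,P_m$ be disjoint $\D$-paths in $G[L_0]$, and define $\lambda$ for these paths as in Lemma \ref{lem:load}.
That lemma gives
\[
m\le\sum_{i=1}^m\xi(\Gamma(P_i))\le\sum_{u\notin Z_0}\xi(u)\lambda(u)
\le c\omega+\frac1{2c}\sum_u\max\{\lambda(u)-c,0\}\le c\omega+\frac m2.
\]
So $m\le2c\omega$.
Apply Lemma \ref{lem:disjoint} to $L_0$, and add $Z_0$ to the resulting set.
The union meets $\Gamma(P)$ for every $\D$-path $P$ in $G[L]$, and it has at most $2c\omega(1+504\beta wc)\le C\nu$ elements.
The estimate for $C$ holds because $w=O_t(h^{t-1})$ and $c=O_t(h^t)$.
\end{proof}

\section{Minor-closed families}\label{sec:final}

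\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $h=\sigma\lceil2/\eps\rceil$, where $\sigma$ comes from Theorem \ref{thm:shortcut}, and let $C$ be the constant of Theorem \ref{thm:portal} for this $h$.
Since $h\le3\sigma/\eps$, we have $C\le C_t\eps^{-6t}$ for a suitable $C_t$.
Assume that $G$ has no $k$ $\D$-paths pairwise at distance at least $r$.

\claim{1} For every finite set $\F$ of $\D$-paths, some $(C(k-1),(\frac12+\eps)r)$-centered set intersects all members of $\F$.

\pfclaim{1}
Let $S$ be the set of vertices on members of $\F$.
Let $G_0$ be the weighted subgraph induced by the vertices at distance at most $2r$ from $S$; it is finite.
Apply Theorem \ref{thm:shortcut} to $G_0$ with $\Delta=\eps r/2$.
The cluster graph $\widehat G$ is a minor of $G$, so it is $K_t$-minor free.
Order its vertices as in Theorem \ref{thm:wcol}, and define a portal map on $\widehat G$ by
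\[
\Gamma(K)=\{U\in W(K):\dist_{G_0}(U,K)\le r/2\}.
\]
Let $L$ be the set of clusters that meet $S$.
We show that
\begin{equation}\label{eq:clash}
\text{if $K,K'\in L$ and $\dist_G(K,K')<r$, then $K$ and $K'$ clash.}
\end{equation}
Take $a\in K$ and $b\in K'$ with $\dist_G(a,b)<r$.
As $a$ is within distance $\Delta\le r/2$ of $S$, we also have $\dist_{G_0}(a,b)<r$.
Theorem \ref{thm:shortcut} gives a path from $K$ to $K'$ in $\widehat G$ with at most $h$ edges.
Its least cluster $U$ belongs to $W(K)\cap W(K')$.
Moreover, $U$ contains a vertex of a shortest $a$-$b$ path in $G_0$, and this vertex is within distance $r/2$ of $a$ or of $b$.
So $U\in\Gamma(K)\cup\Gamma(K')$, which proves \eqref{eq:clash}.

Let $\widehat X$ and $\widehat Y$ be the sets of clusters in $L$ that meet $X$ and $Y$, respectively.
Let $\widehat\D$ consist of the pairs $(K,K')\in\widehat X\times\widehat Y$ for which $K\times K'$ contains a member of $\D$.
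If $(K,K')\in\widehat X\times\widehat Y$ is not in $\widehat\D$, then $\dist_G(K,K')<r$ by the hypothesis on $\D$.
So \eqref{eq:clash} shows that $\widehat\D$ satisfies \eqref{eq:demand}.

The union of the clusters on a $\widehat\D$-path is connected and contains a $\D$-path.
By \eqref{eq:clash}, two $\widehat\D$-paths in $\widehat G[L]$ that do not clash yield $\D$-paths at distance at least $r$ in $G$.
So Theorem \ref{thm:portal} applies with $\nu\le k-1$, and gives a set $Z$ of at most $C(k-1)$ clusters.
Choose a vertex $z_U$ in each $U\in Z$.

Let $P\in\F$.
The clusters that meet $P$ belong to $L$, and some of them form a $\widehat\D$-path.
Hence some $U\in Z$ lies in $\Gamma(K)$ for a cluster $K$ that meets $P$.
It follows that $\dist_G(z_U,P)\le\Delta+r/2+\Delta=(\frac12+\eps)r$.
\claimend

This proves the theorem when $G$ is finite.
In general, for each $\D$-path $P$, the set of vertices within distance $(\frac12+\eps)r$ of $P$ is finite.
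So it remains to show that if every finite subfamily of a family of finite sets can be hit by at most $j$ points, then so can the whole family.

We use induction on $j$, the case $j=0$ being trivial.
Let $B$ be a member of the family.
Suppose that for each $v\in B$, some finite collection of members avoiding $v$ cannot be hit by $j-1$ points.
Then these collections together with $B$ form a finite subfamily that cannot be hit by $j$ points, a contradiction.
So for some $v\in B$ the induction hypothesis applies to the members avoiding $v$, and we add $v$ to the resulting points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Let $\D$ consist of the pairs in $X\times Y$ at distance at least $\ell$.
Apply Theorem \ref{thm:general} with $R-\frac12$ in place of $r$ and with $\eps=1/(4R)$.
Distances are integers, so a distance that is at least $R-\frac12$ is at least both $r$ and $\ell$.
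The radius obtained is $(\frac12+\frac1{4R})(R-\frac12)<R/2$, and every integer less than $R/2$ is at most $\lfloor(R-1)/2\rfloor$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For Statement 1, let $\rho=\lfloor(r-1)/2\rfloor$.
Take $n$ paths of length $\rho$ that have one common end and are otherwise disjoint, and let $X$ be the set of their other ends.
Any two vertices are at distance less than $r$.
Each vertex of $X$ is an $X$-$X$ path, and a ball of radius less than $\rho$ contains at most one of them.

For Statement 2, draw $n$ pairwise crossing chords of a disk, no three through a common point.
Let $X=\{a_1,\dots,a_{2n}\}$ be the set of their ends in cyclic order, so the $i$th chord joins $a_i$ to $a_{i+n}$.
Call the ends and the crossings \emph{nodes}, and replace each segment between consecutive nodes of a chord by a path of length $\ell=2q+n$.
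Outside the disk, draw a cycle $b_1\cdots b_{2n}$, and join each $a_i$ to $b_i$ by a path of length $q$.
The resulting graph is planar, and $\dist(a_i,a_j)\ge\ell$ if and only if $|i-j|=n$.

Two paths that meet the cycle are at distance at most $n$.
Two $(\ell,X,X)$-paths that avoid the cycle lie in the disk and have equal or interlaced ends, so they intersect.
Hence no three $(\ell,X,X)$-paths are pairwise at distance at least $n+1$.

Distinct nodes are at distance more than $2q$, so a ball of radius less than $q$ contains at most one node.
Since a ball is connected, it therefore meets at most two chords.
Each of the $n$ chords is an $(\ell,X,X)$-path, so at least $n/2$ balls are needed.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:basic} has a constant independent of $r$, and Corollary \ref{cor:exact} has the exact radius.
It is natural to ask for both at once, and we have been unable to prove or disprove that this is possible.

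\begin{question}
Is there a constant $C$, depending only on $t$, such that for all $k,r\in\N$, every $K_t$-minor free graph with vertex sets $X,Y$ has either $k$ $X$-$Y$ paths pairwise at distance at least $r$, or a $(C(k-1),\lfloor(r-1)/2\rfloor)$-centered set intersecting all $X$-$Y$ paths?
\end{question}

For $X=Y$, a positive answer follows from the ball packing theorem of Bousquet et al.\ \cite{bousquet}.
Our proof depends on $\eps$ because it contracts clusters.
Without that step, a path of length $r$ can cross about $r$ disjoint paths, and the constant in Lemma \ref{lem:load} must then grow with $r$, as large grids show.

Our constant also grows quickly with $t$, through Theorems \ref{thm:shortcut} and \ref{thm:wcol}.
It would be interesting to know whether $t^{O(1)}k$ balls of radius $O(r)$ always suffice.
Finally, the examples of \cite{nss1} rule out $k-1$ balls in general minor-closed families, but Nguyen, Scott and Seymour have conjectured that $k-1$ balls of bounded radius suffice on a fixed surface (see \cite{bpp,liu}).
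Our results do not settle that conjecture.

\end{document}
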